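\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\title{A short construction of the category of reduced orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\germ}{germ}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Agr}{Agr}
\DeclareMathOperator{\Pgr}{Pgr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\newcommand{\co}{\colon}
\newcommand{\mc}[1]{\mathcal{#1}}
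\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Pohl defined a category of reduced orbifolds in local charts and proved that it is isomorphic to a category of marked proper effective \'etale Lie groupoids. We give a short proof of this theorem, including the fact that the categories involved are well defined. The idea is to compare homomorphisms with different codomains by conjugating with germs of changes of charts. A single refinement lemma then suffices.
\end{abstract}

\maketitle

\section{Introduction}

The germs of the changes of charts of a reduced orbifold atlas form a proper effective \'etale Lie groupoid, and maps of orbifolds are commonly defined through these groupoids. One may use principal bundles or cocycles, following Hilsum and Skandalis \cite{HS} and Haefliger \cite{Haefliger}, or invert the weak equivalences, following Pronk \cite{Pronk} and Moerdijk \cite{Moerdijk}. A groupoid, however, determines its orbifold only up to isomorphism.

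Pohl \cite{Pohl} constructed a category $\Orb$ whose objects are the orbifolds themselves and whose morphisms are given in local charts. She proved that $\Orb$ is isomorphic to a category $\Agr$ of marked atlas groupoids, and that $\Agr$ is isomorphic to a category $\Pgr$ of marked proper effective \'etale Lie groupoids \cite[Theorems 6.7 and 7.1]{Pohl}. Schmeding's work on diffeomorphism groups \cite{Schmeding} relies on her construction. Most of the proof goes into showing that $\Orb$ is a category at all. Two maps in local charts are called equivalent if they have a common refinement, with all diagrams commuting strictly. It is laborious to check directly that this relation is transitive and compatible with composition. Tommasini \cite{Tommasini} later built a bicategory of orbifold atlases by a calculus of fractions. He works with $2$-commutative diagrams, and his results do not by themselves give Pohl's theorems.

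In this article we prove both theorems, with Pohl's definitions, for paracompact as well as for second-countable orbifolds. We use that the arrows of an effective groupoid are germs, so that one can also speak of arrows \emph{between} two groupoids presenting the same orbifold. A homomorphism can be conjugated by such arrows, and this changes its codomain. Every refinement map is conjugate to an identity, so refinements of the codomain disappear from the calculations. One lemma, Lemma~\ref{refine}, turns conjugations back into strictly commuting diagrams of atlases. It does the work of \cite[Lemmas 5.11, 5.13, 5.14 and 5.17]{Pohl} and of the lifting argument in \cite[Theorem 7.1]{Pohl}. We need neither bundles nor bicategories. The only result we quote is an elementary lemma on finite groups of diffeomorphisms, Lemma~\ref{rigid}.

Several ingredients are known. Conjugation with a fixed codomain is the usual natural isomorphism of homomorphisms, and refinement along open covers is Haefliger's localization \cite[Section I.2]{Haefliger}. Natural isomorphisms were expressed in charts in \cite{Tommasini}. The pattern of our argument for composition is that of the calculus of fractions \cite{GZ}, and it is close to the proof of Chen \cite[Theorem 2.2.7]{Chen} for his maps of orbispaces. Section~\ref{sec:marked} is classical in substance (see \cite[Chapter 5]{MM}), and Proposition~\ref{charts} is due to Pohl. We include the proofs of these facts. Our contribution is the argument of Section~\ref{sec:category}.

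The article is organized as follows. Section~\ref{sec:background} fixes the definitions. In Sections~\ref{sec:marked} and~\ref{sec:charts} we express marked groupoids and maps in local charts in terms of germs. In Section~\ref{sec:category} we construct one category of orbifolds, which we identify with $\Orb$ and $\Agr$ in Section~\ref{sec:iso} and with $\Pgr$ in Section~\ref{sec:extension}.

\medskip

\textit{Notation and conventions:}
Manifolds are smooth, Hausdorff, paracompact and of constant dimension. Only spaces of arrows or germs may fail to be Hausdorff or paracompact. The underlying spaces of orbifolds and the spaces used as markings are paracompact. In the second-countable version of the theory, all these manifolds and spaces are second-countable and all atlases are countable. We treat both versions at once. As in \cite{Pohl}, equivalence classes are allowed to be large. Statements of \cite{Pohl} are numbered as in the arXiv version.

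\section{Orbifolds, germs, and groupoids}\label{sec:background}

We state the definitions of \cite{Pohl} in a form adapted to germs. All orbifolds are reduced.

\subsection{Germs}

A \textit{manifold over} a space $Q$ is a manifold $M$ with a surjection $M\to Q$. All such projections are denoted by $\pi$. A \textit{transition} from $M$ to another manifold $N$ over $Q$ is a diffeomorphism $\lambda$ from an open subset of $M$ onto an open subset of $N$ with $\pi\circ\lambda=\pi$. Let $\Germ(M,N)$ be the set of germs of transitions. The germ $\gamma=\germ_x\lambda$ has source $s(\gamma)=x$ and target $t(\gamma)=\lambda(x)$, and we write $\gamma\co x\to\lambda(x)$.

The sets $\{\germ_x\lambda\mid x\in\dom\lambda\}$ form a basis of a topology for which composition and inversion of germs are continuous. We give $\Germ(M,N)$ the smooth structure that makes $s$ a local diffeomorphism. Thus a continuous map into $\Germ(M,N)$ is smooth as soon as its composite with $s$ is smooth.

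We call $M$ and $N$ \textit{compatible} if there is a germ $x\to y$ whenever $x\in M$ and $y\in N$ have the same image in $Q$. This relation is symmetric and transitive.

\subsection{Orbifolds and their presentations}

A \textit{chart} on $Q$ is a triple $(V,A,\pi)$, where $V$ is a connected manifold, $A$ is a finite subgroup of $\Diff(V)$, and $\pi\co V\to Q$ induces a homeomorphism from $A\backslash V$ onto an open subset of $Q$. An \textit{atlas} $\mc V$ is a set of charts $(V_i,A_i,\pi_i)$ such that $\coprod_i V_i$ is a manifold over $Q$ which is compatible with itself. We denote this manifold by $\mc V$ as well. An \textit{orbifold} $(Q,\mc U)$ is a Hausdorff space $Q$ with a compatibility class $\mc U$ of atlases.

\begin{lemma}[{\cite[Lemma 2.11]{MM}}]\label{rigid}
Let $V$ be a connected manifold and $A$ a finite subgroup of $\Diff(V)$. Let $U\subseteq V$ be non-empty, open and connected, and let $\lambda\co U\to V$ be a smooth open embedding with $\lambda(x)\in Ax$ for all $x\in U$. Then $\lambda=a|_U$ for exactly one $a\in A$.
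\end{lemma}

In particular, the manifold $\mc V$ over $Q$ determines the atlas: the $V_i$ are its components, and $A_i$ consists of the transitions from $V_i$ onto itself.

Charts can be shrunk around any point $x$. Take an open neighborhood $U$ of $x$ with $aU\cap U=\emptyset$ whenever $ax\neq x$. The component of $x$ in $\bigcap_{ax=x}aU$, with the action of the stabilizer of $x$, is again a chart.

\begin{defi}
A \textit{presentation} of $(Q,\mc U)$ is a manifold $M$ over $Q$ which is compatible with the atlases in $\mc U$. A \textit{chart in $M$} is an open subset $V\subseteq M$ such that $(V,A,\pi|_V)$ is a chart for some $A$.
\end{defi}

Any two presentations of the same orbifold are compatible. Since charts can be shrunk, the charts in $M$ form a basis of its topology. Hence $\pi$ is continuous and open. If a family $(V_i)$ of charts in $M$ covers $M$, then the sets $\{i\}\times V_i$ form an atlas in $\mc U$. The labels keep repeated charts distinct.

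\subsection{Groupoids}

Let $G$ be a Lie groupoid with base $G_0$ and arrow space $G_1$. It is \textit{\'etale} if $s$ and $t$ are local diffeomorphisms, and \textit{proper} if $G_1$ is Hausdorff and $(s,t)\co G_1\to G_0\times G_0$ is proper. The \textit{effect} of an arrow $g$ of an \'etale groupoid is the germ at $s(g)$ of $t\circ(s|_B)^{-1}$, where $B$ is a small neighborhood of $g$. The groupoid is \textit{effective} if distinct arrows have distinct effects.

A \textit{marking} of $G$ is a homeomorphism from its orbit space to a space $Q$. It makes $G_0$ a manifold over $Q$. A \textit{homomorphism} $\varphi\co G\to H$ is a smooth functor, and we write $\varphi$ for its action on both objects and arrows. It is a \textit{weak equivalence} if
\begin{enumerate}[(W1)]
\item the map $(h,x)\mapsto t(h)$ is a surjective submersion from the fibered product $D=\{(h,x)\in H_1\times G_0\mid s(h)=\varphi(x)\}$ to $H_0$, and
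\item the map $(s,t,\varphi)$ is a diffeomorphism from $G_1$ to the fibered product $E=\{(x,y,h)\mid h\co\varphi(x)\to\varphi(y)\}$.
\end{enumerate}
A \textit{unit weak equivalence} is a weak equivalence $\varphi$ between groupoids marked by the same space such that $\pi\circ\varphi=\pi$ on objects.

\section{Marked groupoids as presentations}\label{sec:marked}

For a presentation $M$, let $\Gamma(M)$ be the \'etale groupoid with base $M$ and arrow space $\Germ(M,M)$. If $M$ is an atlas, this is called an \textit{atlas groupoid}. We check that the groupoids $\Gamma(M)$ are exactly the ones we want to study, and we describe their unit weak equivalences.

\begin{prop}\label{groupoids}
\begin{enumerate}[{\rm (i)}]
\item If $M$ is a presentation of $(Q,\mc U)$, then $\Gamma(M)$ is proper and effective, and $\pi$ induces a marking by $Q$.
\item Let $G$ be a proper effective \'etale Lie groupoid marked by $Q$. Then $G_0$ is a presentation of a unique orbifold $(Q,\mc U)$, and taking effects is an isomorphism $G\to\Gamma(G_0)$.
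\end{enumerate}
\end{prop}

\begin{proof}
(i) Each germ is its own effect. The map $\pi$ is a continuous open surjection whose fibers are the orbits, so it induces a marking. Properness can be checked near each point $(x,y)\in M\times M$. If $\pi(x)\neq\pi(y)$, there are no arrows over a neighborhood of $(x,y)$, because $Q$ is Hausdorff. Otherwise choose a transition $\lambda$ with $\lambda(x)=y$ whose domain is a chart $V$, with group $A$. By Lemma~\ref{rigid}, the map $(a,z)\mapsto\germ_z(\lambda\circ a)$ identifies the Hausdorff space $A\times V$ with the space of arrows from $V$ to $\lambda(V)$. There $(s,t)$ is the proper map $(a,z)\mapsto(z,\lambda(az))$.

(ii) The map $\pi\co G_0\to Q$ is open because $G$ is \'etale, and $(s,t)$ is closed because $G$ is proper. Hence $Q$ is Hausdorff. Effects are germs of transitions, so $G_0$ is compatible with itself.

Fix $x\in G_0$. Its isotropy group $G_x$ is compact and discrete, hence finite. For $g\in G_x$ choose an open neighborhood $B_g$ on which $s$ and $t$ are injective, and put $\lambda_g=t\circ(s|_{B_g})^{-1}$. Since $(s,t)$ is closed, $x$ has an open neighborhood $U$ such that all arrows between points of $U$ lie in $\bigcup_g B_g$. After shrinking $U$, the identities $\lambda_1=\id$ and $\lambda_g\circ\lambda_h=\lambda_{gh}$ are defined and hold on $U$. The component $V$ of $x$ in $\bigcap_g\lambda_g^{-1}(U)$ is then invariant under all $\lambda_g$. Their restrictions form a finite group whose orbits are the fibers of $\pi|_V$, so $V$ is a chart. These charts (countably many of them, in the second-countable case) form an atlas compatible with $G_0$. This gives $\mc U$, which is unique because compatibility is transitive.

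Taking effects is an injective homomorphism and a local diffeomorphism. To see that it is onto, let $\gamma\co x\to y$ be a germ. After composing with the effect of an arrow $y\to x$, we may assume $y=x$. Then $\gamma=\germ_x\lambda_g$ for some $g\in G_x$ by Lemma~\ref{rigid}.
\end{proof}

The isomorphism in (ii) is the identity on objects and is a unit weak equivalence, so transport along it affects none of the equivalence relations below. We therefore identify $G$ with $\Gamma(G_0)$. From now on, a \textit{homomorphism $\varphi\co M\to N$} between presentations means a homomorphism $\Gamma(M)\to\Gamma(N)$.

Let $\varphi$ be such a homomorphism, and let $\lambda$ and $\mu$ be transitions with $\varphi(\germ_x\lambda)=\germ_{\varphi(x)}\mu$. By continuity, for all $z$ near $x$ we have
\begin{equation}\label{local}
\varphi(\germ_z\lambda)=\germ_{\varphi(z)}\mu,
\quad\text{and hence}\quad
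\varphi(\lambda(z))=\mu(\varphi(z)).
\end{equation}

\begin{prop}\label{unit}
Let $M$ and $N$ be presentations of orbifolds with the same underlying space. A local diffeomorphism $\eps\co M\to N$ with $\pi\circ\eps=\pi$ extends uniquely to a homomorphism. With $\dot\eps(x)=\germ_x\eps$, the extension is
\begin{equation}\label{ext}
\eps(\gamma)=\dot\eps(y)\,\gamma\,\dot\eps(x)^{-1}\qquad\text{for }\gamma\co x\to y.
\end{equation}
These homomorphisms are exactly the unit weak equivalences. If one exists, then $M$ and $N$ present the same orbifold.
\end{prop}

\begin{proof}
Formula \eqref{ext} defines a homomorphism, and \eqref{local} shows that it is the only extension. The map in (W1) is a local diffeomorphism, and it is onto because $\pi\circ\eps=\pi$ is onto. The map in (W2) has the smooth inverse $(x,y,h)\mapsto\dot\eps(y)^{-1}h\,\dot\eps(x)$. Composing the germs $\dot\eps(x)$ with arrows of $\Gamma(N)$ shows that $M$ and $N$ are compatible.

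Conversely, let $\eps$ be a unit weak equivalence. The map $x\mapsto(1_{\eps(x)},x)$ is a section of the local diffeomorphism $D\to M$, hence is itself a local diffeomorphism. So $\eps$ is a submersion on objects by (W1). Now (W2) gives $\dim M=\dim E=2\dim M-\dim N$, and $\eps$ is a local diffeomorphism.
\end{proof}

\section{Maps in local charts}\label{sec:charts}

We now recall Pohl's maps between atlases and identify them with homomorphisms. Let $\mc V=\{(V_i,A_i,\pi_i)\}$ and $\mc V'$ be atlases of $(Q,\mc U)$ and $(Q',\mc U')$. A \textit{change of charts} of an atlas is a transition from the atlas to itself with connected domain.

\begin{defi}\label{charted}
Consider tuples $(f,\{\tilde f_i\},P,\nu)$ of the following kind. The map $f\co Q\to Q'$ is continuous. Each $\tilde f_i$ is a smooth map from $V_i$ to a chart of $\mc V'$, and $\tilde f=\coprod_i\tilde f_i$ satisfies $\pi\circ\tilde f=f\circ\pi$. The set $P$ consists of changes of charts of $\mc V$, and every element of $\Germ(\mc V,\mc V)$ is a germ of a member of $P$. For $\lambda\in P$, $\nu(\lambda)$ is a change of charts of $\mc V'$ whose domain is a chart in $\mc V'$. With $\nu_x(\lambda)=\germ_{\tilde f(x)}\nu(\lambda)$, we require for $\kappa,\lambda,\mu\in P$ that
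\begin{enumerate}[(a)]
\item $\tilde f\circ\lambda=\nu(\lambda)\circ\tilde f|_{\dom\lambda}$,
\item $\nu_x(\lambda)$ depends only on $\germ_x\lambda$,
\item $\nu_x(\kappa)=\nu_{\lambda(x)}(\mu)\,\nu_x(\lambda)$ if $\germ_x\kappa=\germ_x(\mu\circ\lambda)$,
\item $\nu_x(\lambda)$ is a unit if $\germ_x\lambda$ is a unit.
\end{enumerate}
Two tuples are identified if they have the same $f$, the same $\tilde f$ and the same assignment $\germ_x\lambda\mapsto\nu_x(\lambda)$. The resulting classes $\hat f$ are the \textit{charted orbifold maps}, and they form the set $\Orb(\mc V,\mc V')$. They are composed by composing each of these three maps. A \textit{lift of the identity} is a charted orbifold map for which $f=\id_Q$ and all $\tilde f_i$ are local diffeomorphisms.
\end{defi}

\begin{remark}
This summarizes \cite[Definitions 4.4, 4.10, 5.8 and Construction 5.9]{Pohl}. There $P$ is also asked to be a quasi-pseudogroup, that is, to be closed under products and inverses at the level of germs. This is automatic. The embeddings of charts $\nu(\lambda)$ in \cite[Definition 4.4]{Pohl} are understood to include embeddings of restricted charts, as they do in the proof of \cite[Proposition 4.9]{Pohl}.
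\end{remark}

\begin{prop}\label{charts}
The rules $x\mapsto\tilde f(x)$ and $\germ_x\lambda\mapsto\nu_x(\lambda)$ define a bijection
\[
F_1\co\Orb(\mc V,\mc V')\to\Hom(\Gamma(\mc V),\Gamma(\mc V')).
\]
It respects composition, and lifts of the identity correspond to unit weak equivalences.
\end{prop}

\begin{proof}
The rule on arrows is well defined by (b), and it gives a functor by (a), (c) and (d). It is smooth because it equals $\tilde f$ in the local coordinates given by $s$. Since $\tilde f$ determines $f$, the map $F_1$ is injective.

Let $\varphi$ be a homomorphism. It induces a map $f\co Q\to Q'$, which is continuous because $\pi$ is a quotient map. Each $\tilde f_i=\varphi|_{V_i}$ takes values in a single chart of $\mc V'$, because $V_i$ is connected. Let $P$ consist of all changes of charts $\lambda$ for which some $\mu$, defined on a chart in $\mc V'$, satisfies \eqref{local} on all of $\dom\lambda$. Let $\nu(\lambda)$ be such a $\mu$. By \eqref{local}, every germ is represented in $P$. Conditions (a)--(d) hold because $\varphi$ is a functor. This tuple is mapped to $\varphi$.

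It follows that composites of charted orbifold maps exist and correspond to composites of homomorphisms. The last claim is Proposition~\ref{unit}.
\end{proof}

\section{The category of orbifolds}\label{sec:category}

In this section all homomorphisms are between presentations, and the letters $\eps,\delta,\eta$ denote unit weak equivalences. By Proposition~\ref{unit}, these are closed under composition.

\begin{defi}
A homomorphism $\chi$ \textit{refines} a homomorphism $\varphi$ if $\varphi\eps=\delta\chi$ for some $\eps$ and $\delta$. We write $\varphi_1\sim\varphi_2$ if $\varphi_1$ and $\varphi_2$ have a common refinement.
\end{defi}

We first introduce conjugation, then use it to describe $\sim$, and finally compose equivalence classes.

\subsection{Conjugation}

Let $\varphi\co M\to N$ be a homomorphism, and let $N'$ be any presentation of the same orbifold as $N$. Let $\tau\co M\to\Germ(N,N')$ be continuous with $s(\tau(x))=\varphi(x)$. Then $\tau$ is smooth, and
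\[
\varphi^\tau(x)=t(\tau(x)),\qquad
\varphi^\tau(\gamma)=\tau(y)\,\varphi(\gamma)\,\tau(x)^{-1}\quad\text{for }\gamma\co x\to y
\]
defines a homomorphism $\varphi^\tau\co M\to N'$. We call it a \textit{conjugate} of $\varphi$ and write $\varphi\cong\varphi^\tau$. The following rules hold.
\begin{enumerate}[(C1)]
\item We have $(\varphi^\tau)^\sigma=\varphi^{\sigma\tau}$, where $\sigma\tau$ is the pointwise product of germs. Since germs are invertible, $\cong$ is an equivalence relation.
\item We have $\varphi^\tau\chi=(\varphi\chi)^{\tau\circ\chi}$. If $N'=N$, then also $\psi\varphi^\tau=(\psi\varphi)^{\psi\circ\tau}$. So $\cong$ is preserved by precomposition, and by postcomposition when the codomains agree.
\item By \eqref{ext} we have $\delta\varphi=\varphi^{\dot\delta\circ\varphi}$. In particular $\delta\varphi\cong\varphi$.
\item For $\eps,\eps'\co K\to M$ we have $\eps\cong\id_K\cong\eps'$ by (C3). Hence $\varphi\eps\cong\varphi\eps'$ by (C2).
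\end{enumerate}

\subsection{Refinement}

The next lemma contains the only construction of atlases that is needed from here on.

\begin{lemma}\label{refine}
Let $\varphi\co M\to N$ be a homomorphism and $N'$ a presentation of the same orbifold as $N$. There are atlases $\mc W,\mc W'$, a homomorphism $\chi$ and unit weak equivalences $\eps,\delta,\delta'$ forming a commutative diagram
\[
\xymatrix{
\mc W \ar[r]^{\chi}\ar[d]_{\eps} & \mc W' \ar[d]^{\delta}\ar[r]^{\delta'} & N'
\\
M \ar[r]^{\varphi} & N.
}
\]
If a conjugate $\varphi^\tau\co M\to N'$ is given, we can also achieve $\delta'\chi=\varphi^\tau\eps$.
\end{lemma}

\begin{proof}
For each $x\in M$ choose a transition $\mu_x$ from $N$ to $N'$ whose domain $V'_x$ is a chart containing $\varphi(x)$. Then choose a chart $V_x$ in $M$ containing $x$ with $\varphi(V_x)\subseteq V'_x$. If $\tau$ is given, let $\mu_x$ represent $\tau(x)$, and use the continuity of $\tau$ to take $V_x$ so small that
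\begin{equation}\label{tau}
\tau(z)=\germ_{\varphi(z)}\mu_x\qquad\text{for all }z\in V_x.
\end{equation}
Choose $I\subseteq M$ such that the $V_i$, $i\in I$, cover $M$. Enlarge $(\mu_i)_{i\in I}$ to a family $(\mu_j)_{j\in J}$ of transitions from $N$ to $N'$ whose domains $V'_j$ are charts covering $N$. In the second-countable case, take $I$ and $J$ countable. Put
\[
\mc W=\coprod_{i\in I}\{i\}\times V_i,\qquad \mc W'=\coprod_{j\in J}\{j\}\times V'_j.
\]
By Proposition~\ref{unit}, the maps
\[
\eps(i,z)=z,\qquad \delta(j,y)=y,\qquad \delta'(j,y)=\mu_j(y)
\]
are unit weak equivalences. For $(i,z)\in\mc W$, let $\sigma(i,z)$ and $\sigma'(i,z)$ be the germs of $\delta$ and $\delta'$ at $(i,\varphi(z))$. Define $\chi=(\varphi\eps)^{\sigma^{-1}}$, so that $\chi(i,z)=(i,\varphi(z))$. By (C3) and (C1),
\[
\delta\chi=\chi^\sigma=\varphi\eps
\qquad\text{and}\qquad
\delta'\chi=\chi^{\sigma'}=(\varphi\eps)^{\sigma'\sigma^{-1}}.
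\]
If $\tau$ is given, \eqref{tau} says that $\sigma'\sigma^{-1}=\tau\circ\eps$. Then $\delta'\chi=\varphi^\tau\eps$ by (C2).
\end{proof}

Taking $\varphi=\id_N$, we obtain the following special case.

\begin{lemma}\label{common}
Any two presentations of an orbifold receive unit weak equivalences from a common atlas. \qed
\end{lemma}

\begin{prop}\label{relation}
For homomorphisms $\varphi_1$ and $\varphi_2$ the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item they have a common refinement which is a homomorphism between atlases;
\item $\varphi_1\sim\varphi_2$;
\item $\varphi_1\eps_1\cong\varphi_2\eps_2$ for some $\eps_1$ and $\eps_2$ with the same domain.
\end{enumerate}
Moreover, $\sim$ is an equivalence relation.
\end{prop}

\begin{proof}
Clearly (i) implies (ii). If $\varphi_j\eps_j=\delta_j\chi$ for $j=1,2$, then $\varphi_1\eps_1\cong\chi\cong\varphi_2\eps_2$ by (C3). So (ii) implies (iii). Given (iii), Lemma~\ref{refine} yields a homomorphism between atlases which refines both $\varphi_1\eps_1$ and $\varphi_2\eps_2$, hence both $\varphi_1$ and $\varphi_2$. This is (i).

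The relation is reflexive and symmetric. Suppose that $\varphi_1\eps_1\cong\varphi_2\eps_2$ with domain $K$, and $\varphi_2\eps_2'\cong\varphi_3\eps_3$ with domain $K'$. Lemma~\ref{common} provides $\eta\co\mc W\to K$ and $\eta'\co\mc W\to K'$. By (C2) and (C4),
\[
\varphi_1\eps_1\eta\cong\varphi_2\eps_2\eta\cong\varphi_2\eps_2'\eta'\cong\varphi_3\eps_3\eta'.
\]
Hence $\sim$ is transitive.
\end{proof}

We write $[\varphi]$ for the class of $\varphi$. It contains all refinements of $\varphi$, and it contains $\delta\varphi$ because $\varphi$ refines $\delta\varphi$.

\subsection{Composition}

We can now compose classes by composing suitable representatives.

\begin{prop}\label{category}
There is a category $\mc C$ whose objects are the orbifolds, whose morphisms are the classes of homomorphisms between their presentations, and in which $[\psi]\circ[\varphi]=[\psi\varphi]$ whenever $\psi\varphi$ is defined. The identity of an orbifold consists exactly of the unit weak equivalences between its presentations.
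\end{prop}

\begin{proof}
Let $a$ be a class of homomorphisms from $(Q,\mc U)$ to $(Q',\mc U')$. Every presentation $N'$ of $(Q',\mc U')$ is the codomain of a member of $a$, because $[\delta'\chi]=[\chi]=[\varphi]$ in Lemma~\ref{refine}. For a homomorphism $\psi$ with domain $N'$, put
\[
\psi_*a=[\psi\varphi],\qquad\text{where $\varphi\in a$ has codomain $N'$.}
\]
If $\varphi'$ is another choice, then $\varphi\eps\cong\varphi'\eps'$ for some $\eps,\eps'$ by Proposition~\ref{relation}. The codomains agree, so $\psi\varphi\eps\cong\psi\varphi'\eps'$ by (C2). Thus $\psi_*a$ is well defined.

Let $\kappa$ refine $\psi$, say $\psi\eps=\delta\kappa$. Choose $\varphi\in a$ whose codomain is the domain of $\kappa$. Then $\eps\varphi\in a$, and
\[
\psi_*a=[\psi\eps\varphi]=[\delta\kappa\varphi]=[\kappa\varphi]=\kappa_*a.
\]
So $\psi_*a$ depends only on $[\psi]$, and we set $[\psi]\circ a=\psi_*a$. Three consecutive classes have composable representatives: choose one for the last class and work backwards. Hence composition is associative.

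Any $\eps\co K\to M$ and $\id_M$ have the common refinement $\id_K$. By Lemma~\ref{common}, all unit weak equivalences between presentations of a given orbifold therefore lie in one class. This class is neutral, as it contains every $\id_M$. Conversely, let $\varphi\co M\to N$ lie in it. By Proposition~\ref{relation} and (C3), $\varphi\eps\cong\id_K$ for some $\eps\co K\to M$. Thus on objects $\varphi\eps=t\circ\tau$ for a continuous section $\tau$ of $s\co\Germ(K,N)\to K$, and $\varphi\eps$ is locally a transition. So $\varphi$ is locally a transition on the open set $\eps(K)$. This set meets every orbit, so by \eqref{local} the same is true on all of $M$. By Proposition~\ref{unit}, $\varphi$ is a unit weak equivalence.
\end{proof}

\section{The isomorphism between $\Orb$ and $\Agr$}\label{sec:iso}

It remains to compare $\mc C$ with Pohl's categories. We recall their definitions from \cite[Definitions 5.12, 5.16 and Section 6]{Pohl}.

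\begin{defi}\label{cats}
Two marked atlas groupoids are \textit{unit Morita equivalent} if they receive unit weak equivalences from a common marked atlas groupoid. The objects of $\Agr$ are the resulting classes. Its morphisms are the classes of homomorphisms between marked atlas groupoids, two of which are identified if they have a common refinement between marked atlas groupoids. To compose $[\varphi]$ and $[\psi]$, one chooses refinements $\chi$ of $\varphi$ and $\kappa$ of $\psi$, again between marked atlas groupoids, for which $\kappa\chi$ is defined. The composite is $[\kappa\chi]$.

The objects of $\Orb$ are the orbifolds. Its morphisms and their composition are defined in the same way, with charted orbifold maps in place of homomorphisms and lifts of the identity in place of unit weak equivalences. The identity morphism of an orbifold is the class of all lifts of its identity.
\end{defi}

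Let $\Gamma(Q,\mc U)$ denote the class of all marked atlas groupoids $\Gamma(\mc V)$ with $\mc V\in\mc U$.

\begin{thm}\label{main}
In both the paracompact and the second-countable version, $\Orb$ and $\Agr$ are well-defined categories, and
\[
F\co\Orb\to\Agr,\qquad (Q,\mc U)\mapsto\Gamma(Q,\mc U),\qquad [\hat f]\mapsto[F_1(\hat f)]
\]
is an isomorphism of categories. Its inverse reads off the atlas from a marked atlas groupoid and sends $[\varphi]$ to the class of the tuple constructed in the proof of Proposition~\ref{charts}.
\end{thm}

\begin{proof}
By Proposition~\ref{unit} and Lemma~\ref{common}, two marked atlas groupoids are unit Morita equivalent if and only if their atlases belong to the same orbifold. So this is an equivalence relation, and $(Q,\mc U)\mapsto\Gamma(Q,\mc U)$ is a bijection from orbifolds to its classes.

By Proposition~\ref{relation}, the relation on homomorphisms in Definition~\ref{cats} is the restriction of the equivalence relation $\sim$ to homomorphisms between atlases. By Lemma~\ref{refine}, every class of $\sim$ contains such a homomorphism. So the morphisms of $\Agr$ correspond bijectively to those of $\mc C$.

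Let $\varphi$ and $\psi$ represent consecutive morphisms of $\Agr$. Apply Lemma~\ref{refine} to $\varphi$, with $N'$ the domain of $\psi$. Then $\chi$ and $\kappa=\psi\delta'$ are refinements of the kind required in Definition~\ref{cats}. For any choice of such refinements we have
\[
[\kappa\chi]=[\kappa]\circ[\chi]=[\psi]\circ[\varphi]\quad\text{in }\mc C.
\]
So composition in $\Agr$ is well defined and agrees with that in $\mc C$. Hence $\Agr$ is a category isomorphic to $\mc C$, and its identities are the classes of unit weak equivalences.

Finally, $F_1$ is bijective, respects composition, and matches lifts of the identity with unit weak equivalences. It therefore carries the equivalence relation, the composition and the identities of $\Orb$ to those of $\Agr$.
\end{proof}

\begin{remark}
The introduction of the arXiv version of \cite{Tommasini} asserts that composition in $\Orb$ is not well defined, because the equivalence relation ignores $2$-commutative diagrams. For the definitions above, Proposition~\ref{relation} shows that the relation does take them into account: naturally isomorphic homomorphisms are equivalent. This is possible because the atlas $\mc W'$ in Lemma~\ref{refine} may contain several copies of one chart, mapped to $N'$ by different transitions.
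\end{remark}

\section{From atlas groupoids to proper effective \'etale groupoids}\label{sec:extension}

The category $\Pgr$ is defined like $\Agr$, with arbitrary marked proper effective \'etale Lie groupoids allowed throughout. Since Section~\ref{sec:category} already treats all presentations, no further construction is needed.

\begin{thm}
In both versions, $\Pgr$ is a well-defined category, and the functor $\Agr\to\Pgr$ which sends each class to the class containing it is an isomorphism. Hence $\Orb$ is isomorphic to $\Pgr$.
\end{thm}

\begin{proof}
By Proposition~\ref{groupoids}, the groupoids in question are the presentations of orbifolds. By Proposition~\ref{unit} and Lemma~\ref{common}, two of them are unit Morita equivalent if and only if they present the same orbifold. The relation on homomorphisms is $\sim$ by definition. As in the proof of Theorem~\ref{main}, the refinements needed for composition exist by Lemma~\ref{refine}, and every choice of them gives the composite in $\mc C$. Thus $\Pgr$ is a category isomorphic to $\mc C$. Under the identifications of $\Agr$ and $\Pgr$ with $\mc C$, the functor in question is the identity.
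\end{proof}

\end{document}
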